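\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bs}{\mathbf s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\pmax}{p_g^{\max}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[The geometric genus and the Casson invariant]
{Sharp lower bounds for the geometric genus in terms of the Casson invariant}
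\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a singularity link that is an integral homology sphere, and let $c(\Sigma)$ be the geometric genus predicted by its Casson invariant. We prove that $\Sigma$ is the link of a singularity with $3p_g\ge c(\Sigma)-7$, and that every Gorenstein singularity with link $\Sigma$ satisfies $5p_g\ge c(\Sigma)-17$. The factors $3$ and $5$ are optimal. In particular, there are links on which no analytic structure has the predicted genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a normal complex surface singularity whose link $\Sigma$ is an integral homology sphere. Let $K$ be the canonical cycle and $\cV$ the set of exceptional curves of a good resolution. With $\lambda$ denoting the Casson invariant, the integer
$$
c(\Sigma)=-\lambda(\Sigma)-\frac{K^2+\#\cV}{8}
$$
depends only on $\Sigma$. The Casson invariant conjecture of Neumann and Wahl is the assertion that $p_g(X)=c(\Sigma)$ for complete intersections (\cite{NW1}, \cite{NW2}). N\'emethi and Nicolaescu \cite{NN} proposed the same equality for Gorenstein singularities, together with the inequality $p_g(X)\le c(\Sigma)$ for all $X$. Their proposal would identify $c(\Sigma)$ with
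$$
\pmax(\Sigma)=\max\{p_g(X) \mid \text{the link of $X$ is $\Sigma$}\}.
$$
The determination of $\pmax$ is posed as a problem in \cite{NO2}.

If $\Sigma$ satisfies the semigroup condition, it is the link of a singularity of splice type. Okuma \cite{O} computed $p_g$ of these singularities by induction on the branches of the graph, and N\'emethi and Okuma \cite{NO1} deduced that $p_g=c(\Sigma)$. The equality $\pmax(\Sigma)=c(\Sigma)$ is known for Seifert homology spheres (\cite{NW1}, \cite{N2}) and for the link studied in \cite{NO2}. On the other hand, Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{LMN} found Gorenstein singularities with $p_g\ne c(\Sigma)$.

This leaves two questions about an arbitrary link. Does \emph{some} analytic structure attain $c(\Sigma)$, and if not, how close can one come? How far below $c(\Sigma)$ can the genus of a Gorenstein singularity be? We answer both, with the optimal factors.

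\begin{thm}\label{t:main}
Let $\Sigma$ be an integral homology sphere that is the link of a normal surface singularity.
\begin{enumerate}
\item We have $3\pmax(\Sigma)\ge c(\Sigma)-7$.
\item Every Gorenstein singularity $X$ with link $\Sigma$ satisfies $5p_g(X)\ge c(\Sigma)-17$.
\item There are links with $c(\Sigma)\to\infty$ and $\pmax(\Sigma)/c(\Sigma)\to 1/3$. There are Gorenstein singularities with $c(\Sigma)\to\infty$ and $p_g(X)/c(\Sigma)\to 1/5$.
\end{enumerate}
\end{thm}

Thus the formula $p_g=c(\Sigma)$ for splice type singularities cannot be extended to all links by any choice of analytic structures. For a complete intersection whose Milnor fiber has signature $\sigma$, part (2) says that
$$
\sigma/8-\lambda(\Sigma)\le 4p_g(X)+17 .
$$
We do not decide the Casson invariant conjecture itself, nor the upper bound $p_g\le c(\Sigma)$. The additive constants $7$ and $17$ have not been optimized.

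Our starting point is Wagreich's lower bound for $p_g$ by the Riemann--Roch expression $-\chi(l)$ of a cycle $l$ \cite{Wa}. That bound computes $p_g$ of a generic singularity \cite{NaN}, but it cannot give Theorem~\ref{t:main}: it equals $1$ on $\Sigma(2,3,6n+1)$, where $c=n$. We add to it a contribution from each branch on which a suitable function exists, using an induction on branches in the manner of \cite{O} and \cite{BN}. We then average over a family of cycles, chosen so that the mean differs from $c(\Sigma)$ by an explicit sum over the vertices (Theorem~\ref{t:mean}).

In Section~\ref{s:graph} we express $c(\Sigma)$ in terms of a rooted resolution graph. Section~\ref{s:coh} contains the averaging argument and produces the required functions. In Section~\ref{s:ineq} we prove the two inequalities and compute $\pmax$ for a family of graphs with two nodes. One elementary estimate is left to the Appendix.

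\section{Rooted resolution graphs and the Casson invariant}\label{s:graph}

\begin{ass}
The link $\Sigma$ is an integral homology sphere other than $S^3$, and $\tX\to X$ is the minimal good resolution. Its graph $\Gamma$ is therefore a unimodular tree of rational curves $E_v$, $v\in\cV$.
\end{ass}

Let $\bL=\sum\Z E_v$ and $\chi(l)=-l\cdot(l+K)/2$. Let $E_v^*$ be defined by $E_v^*\cdot E_w=-\delta_{vw}$, and let $\delta_v$ be the valency of $v$. We use the formula (see \cite[\S5]{NN})
\begin{equation}\label{eq:casson}
-24\lambda(\Sigma)=\sum_v E_v^2+3\#\cV+\sum_v(2-\delta_v)(E_v^*)^2 .
\end{equation}
The determinant of a subgraph means the determinant of the negative of its intersection matrix; the empty graph has determinant $1$.

\subsection{An orthogonal basis}

Fix a vertex $r$, called the root. Let $v^+$ denote the parent of a vertex $v\ne r$, and $\Gamma_v$ the subtree formed by $v$ and its descendants. Let $k_v$ be the number of children of $v$. \emph{The index $u$ always runs over the children of the vertex under discussion.} We set
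$$
d_v=\det\Gamma_v,\qquad \alpha_v=\prod_u d_u,\qquad \tau_v=\frac1{d_v\alpha_v},
\qquad Z_v=\alpha_vE_v+\sum_u\frac{\alpha_v}{d_u}Z_u\in\bL .
$$
By induction and Cramer's rule, $Z_v\cdot E_w=-d_v\delta_{vw}$ for $w\in\Gamma_v$. Hence the cycles $Z_v$ are pairwise orthogonal, $Z_v^2=-1/\tau_v$, and
\begin{equation}\label{eq:d}
d_v=-\alpha_vE_v^2-\sum_u\frac{\alpha_v}{d_u}\alpha_u .
\end{equation}
Starting from $d_r=1$ and descending, \eqref{eq:d} shows that $\gcd(d_v,\alpha_v)=1$ and that the $d_u$ are pairwise coprime, for every $v$.

We define numbers $g_v$ and $a_v$ recursively by
\begin{align*}
2g_v-1&=(k_v-1)\alpha_v+\sum_u\frac{\alpha_v}{d_u}(2g_u-1),\\
24a_v-1&=(k_v-1)\alpha_v^2+\sum_u\Big(\frac{\alpha_v}{d_u}\Big)^2(24a_u-1).
\end{align*}
The adjunction formula and \eqref{eq:d} give, by induction,
\begin{equation}\label{eq:kappa}
\kappa_v:=K\cdot Z_v=d_v-\alpha_v+2g_v-1 .
\end{equation}

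\begin{prop}\label{p:c1}
We have
$\displaystyle c(\Sigma)=\sum_v\tau_v\Big(\frac{\kappa_v^2}{8}-\frac{d_v^2+\alpha_v^2+1}{24}+a_v\Big)$.
\end{prop}

\begin{proof}
Write $Z_v=\sum_w m_{vw}E_w$. The recursions give $24a_v-1=\sum_w(k_w-1)m_{vw}^2$. By orthogonality, $(E_w^*)^2=-\sum_v\tau_vm_{vw}^2$ and $K^2=-\sum_v\tau_v\kappa_v^2$. Since $\delta_w=k_w+1$ for $w\ne r$ and $\delta_r=k_r$, we obtain
$$
\sum_w(2-\delta_w)(E_w^*)^2=\sum_v\tau_v(24a_v-1)-\frac{\alpha_r}{d_r}.
$$
By \eqref{eq:d}, $\sum_vE_v^2=-\sum_vd_v/\alpha_v-\sum_{v\ne r}\alpha_v/d_v$. Now apply \eqref{eq:casson}.
\end{proof}

\subsection{The semigroup of a vertex}

Every integer $n$ has a unique expression
\begin{equation}\label{eq:n}
n=m\alpha_v+\sum_u n_u\frac{\alpha_v}{d_u},\qquad m\in\Z,\quad 0\le n_u<d_u .
\end{equation}
The integers with $m\ge0$ form a numerical semigroup $S_v$. Let $G_v=\Z_{\ge0}\setminus S_v$ be its set of gaps, and put
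$$
\gamma_v=\#G_v,\qquad \beta_v=\sum_{n\in G_v}n-\binom{\gamma_v}2 .
$$
We have $\sum_{n\in S_v}t^n=(1-t^{\alpha_v})^{k_v-1}/\prod_u(1-t^{\alpha_v/d_u})$. Expansion at $t=1$ gives
\begin{equation}\label{eq:gb}
2\gamma_v-1=(k_v-1)\alpha_v-\sum_u\frac{\alpha_v}{d_u},\qquad
24\beta_v-1=(k_v-1)\alpha_v^2-\sum_u\Big(\frac{\alpha_v}{d_u}\Big)^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:ga}
g_v=\gamma_v+\sum_u\frac{\alpha_v}{d_u}g_u,\qquad
a_v=\beta_v+\sum_u\Big(\frac{\alpha_v}{d_u}\Big)^2a_u .
\end{equation}
We put $e_v=g_v^2-a_v$ and $N_v=\sum_{w\in\Gamma_v}\gamma_w$.

\begin{lem}\label{l:ga}
We have $0\le N_v\le g_v\le a_v\le g_v^2$ and $N_v\le e_v+1$.
\end{lem}

\begin{proof}
The $i$-th gap of a numerical semigroup lies between $i$ and $2i-1$. If $\gamma_v>0$, the largest gap of $S_v$ is $2\gamma_v-1$, by \eqref{eq:n} and \eqref{eq:gb}. Therefore $\gamma_v\le\beta_v\le\gamma_v^2-\binom{\gamma_v}2$, and the first assertion follows from \eqref{eq:ga} by induction.

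Let $j$ be the number of nonzero summands in the expression \eqref{eq:ga} of $g_v$. Squaring that expression gives $e_v\ge\binom{\gamma_v}2+\sum_ue_u+j(j-1)$. By induction, $N_v\le\binom{\gamma_v}2+\sum_ue_u+j$. Since $j\le j(j-1)+1$, the second assertion follows.
\end{proof}

Let $\saw{x}$ be the sawtooth function and $\bs(a,b)=\sum_{n\bmod b}\saw{n/b}\saw{an/b}$ the Dedekind sum. For coprime positive integers $a$ and $b$ we have (see \cite{RG})
$$
\bs(a,b)+\bs(b,a)=\frac{a^2+b^2+1}{12ab}-\frac14,\qquad
|\bs(a,b)|\le\bs(1,b)=\frac{(b-1)(b-2)}{12b}.
$$
Moreover, $\bs(a,b)$ is unchanged when $a$ is inverted modulo $b$. We set
$$
R_v=\bs(d_v,\alpha_v)+\sum_u\bs(\alpha_u,d_u).
$$

\begin{prop}\label{p:c2}
We have
$$
c(\Sigma)=\sum_v\tau_v\Big(a_v+\binom{g_v}2\Big)-\frac{g_r}2+\sum_vR_v .
$$
If $d'd_v\equiv1\pmod{\alpha_v}$, then $R_v=-\sum_{n\in G_v}\saw{d'n/\alpha_v}$. In particular, $|R_v|\le\gamma_v/2$.
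\end{prop}

\begin{proof}
By \eqref{eq:kappa} and reciprocity, the summand in Proposition~\ref{p:c1} equals
$$
\tau_v\Big(a_v+\binom{g_v}2\Big)+\bs(d_v,\alpha_v)+\bs(\alpha_v,d_v)
+\frac{2g_v-1}4\Big(\frac1{\alpha_v}-\frac1{d_v}\Big).
$$
The Dedekind sums add up to $\sum_vR_v$, as $\bs(\alpha_r,1)=0$. By the definition of $g_v$, the last terms add up to $\sum_v(k_v-1)/4-(2g_r-1)/4=-g_r/2$. This proves the formula.

The class of $h=\sum_un_u\alpha_v/d_u$ modulo $\alpha_v$ contains exactly $\sum_un_u/d_u-\{h/\alpha_v\}$ gaps, where $\{\ \}$ is the fractional part. We multiply this by $\saw{d'h/\alpha_v}$ and sum over all classes. Using $\sum_{i\bmod M}\saw{x+i/M}=\saw{Mx}$ with $M=\alpha_v/d_u$, we obtain
$$
\sum_{n\in G_v}\saw{d'n/\alpha_v}=\sum_u\bs(d'\alpha_v/d_u,d_u)-\bs(d',\alpha_v).
$$
By \eqref{eq:d}, $d'\alpha_v/d_u$ is inverse to $-\alpha_u$ modulo $d_u$. Hence the right-hand side is $-R_v$.
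\end{proof}

\subsection{The choice of the root}

\begin{defn}
The root $r$ is \emph{balanced} if $d_u^2\le\alpha_r$ for every child $u$ of $r$.
\end{defn}

\begin{lem}\label{l:root}
A balanced root exists. For such a root, either $\alpha_r=1$ or at least three of the numbers $d_u$ exceed $1$.
\end{lem}

\begin{proof}
Deleting an edge $vw$ leaves two subtrees. Let $x$ be the determinant of the one containing $v$, and $A$ the determinant of that subtree with $v$ removed. Define $y$ and $B$ in the same way for $w$. Then $xy-AB=\det\Gamma=1$. Draw an arrow from $v$ to $w$ if $y>A$. Since $(A+1)(B+1)>AB+1$, no edge carries two opposite arrows. Following the arrows in the tree, we reach a vertex from which no arrow starts, and this vertex is balanced. The second assertion holds because the $d_u$ are pairwise coprime.
\end{proof}

\section{Functions associated to the branches}\label{s:coh}

Let $\tX_v$ be the germ of $\tX$ along $E(v):=\bigcup_{w\in\Gamma_v}E_w$.

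\begin{defn}
A vertex $v\ne r$ is \emph{principal} if $Z_v+d_vE_{v^+}$ is the divisor of a holomorphic function $y_v$ on $\tX_v$. The root is \emph{principal} if the same holds for some noncompact curve $E_{r^+}$ transversal to $E_r$ at a smooth point of $E(r)$.
\end{defn}

\begin{lem}\label{l:exist}
For every choice of the root, there is a singularity with graph $\Gamma$ for which all vertices are principal.
\end{lem}

\begin{proof}
Attach an arrow of multiplicity one to $r$. The cycle $Z_r=E_r^*$ has positive integral coefficients, and its sum with the arrow is orthogonal to every $E_v$. Every such system of multiplicities is realized by the divisor of a function on the resolution of some singularity (\cite{NP}; see also \cite{Wi}). So we may assume that $r$ is principal.

If $v$ is principal and $u$ is a child of $v$, the divisor of $y_v$ on $\tX_u$ is $\alpha_v/d_u$ times $Z_u+d_uE_v$. Since $E(u)$ is a tree of rational curves, $\pic(\tX_u)$ is torsion free. Hence $u$ is principal.
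\end{proof}

\subsection{Averaging over cycles}

Let $\cP$ be any set of principal vertices. For $l=\sum l_vE_v\in\bL$ we put $l_{r^+}=0$.

\begin{lem}\label{l:cycle}
For every $l\in\bL$ we have
$$
p_g(X)\ge-\chi(l)+\sum_{v\in\cP}\big(\ceil{l_v/\alpha_v}-\ceil{l_{v^+}/d_v}\big).
$$
\end{lem}

\begin{proof}
For an invertible sheaf $\cL$ on $\tX$, consider the finite number
$$
b_v(\cL)=\dim\frac{H^0(\tX_v\setminus E(v),\cL)}{H^0(\tX_v,\cL)}+h^1(\tX_v,\cL).
$$
If $D\ge0$ is a cycle supported on $E(v)$, the cohomology sequence gives
\begin{equation}\label{eq:b}
b_v(\cL)=b_v(\cL(D))+\chi(\cL(D)\otimes\cO_D).
\end{equation}
Take $\cL=\cO_{\tX}(-l)$. Since $b_r(\cO_{\tX})=p_g(X)$, it follows that $p_g(X)=b_r(\cL)-\chi(l)$. It is therefore enough to show that $b_v(\cL)-\sum_ub_u(\cL)$ is nonnegative for every $v$, and is at least $\ceil{l_v/\alpha_v}-\ceil{l_{v^+}/d_v}$ for $v\in\cP$.

By \eqref{eq:b}, this difference is unchanged if we replace $\cL$ by $\cL'=\cL(D)$, with $D\ge0$ supported on $\bigcup_uE(u)$. For large $D$ we have $b_u(\cL')=h^1(\tX_u,\cL')$. The map $H^1(\tX_v,\cL')\to\bigoplus_uH^1(\tX_u,\cL')$ is surjective by the theorem on formal functions. Hence the difference is at least
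$$
\dim H^0(\tX_v\setminus E(v),\cL')/H^0(\tX_v,\cL').
$$
If $v\in\cP$, the powers $y_v^n$ with $n\in\Z$ and $nd_v\ge l_{v^+}$ are sections of $\cL'$ on $\tX_v\setminus E(v)$. Those with $n\alpha_v<l_v$ are independent in the quotient, as their orders along $E_v$ show.
\end{proof}

\begin{thm}\label{t:mean}
For every choice of the root,
$$
p_g(X)\ge c(\Sigma)-\sum_{v\in\cV}\tau_va_v+\sum_{v\in\cP}\tau_vg_v .
$$
If the root is balanced and has exactly $k$ children with $d_u>1$, the inequality remains true after adding $\eta:=(\alpha_r-k)/24-1/2$ to the right-hand side.
\end{thm}

\begin{proof}
Put $z_v=-l\cdot Z_v=d_vl_v-\alpha_vl_{v^+}$. By orthogonality,
\begin{equation}\label{eq:chi}
-\chi(l)=\sum_v\tau_v\Big(\frac{\kappa_v^2}8-\frac12\Big(z_v-\frac{\kappa_v}2\Big)^2\Big).
\end{equation}
Let $U(n)$ denote a random variable uniformly distributed on $\{0,\dots,n-1\}$; distinct occurrences are independent. Let $\mu_v$ be the distribution of $g_v+U(d_v)-U(\alpha_v)$. It is uniform modulo $d_v$, and also uniform modulo $\alpha_v$.

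We construct a random cycle $l$ such that each $z_v$ has distribution $\mu_v$. Choose $l_r=z_r$ according to $\mu_r$. Suppose that $l_{v^+}$ has been chosen and is uniform modulo $d_v$. Choose $z_v$ according to $\mu_v$, conditioned on $z_v\equiv-\alpha_vl_{v^+}\pmod{d_v}$. This determines an integer $l_v$. Since $\gcd(d_v,\alpha_v)=1$, the unconditioned distribution of $z_v$ is $\mu_v$, and $l_v$ is uniform modulo $\alpha_v$. In particular $l_v$ is uniform modulo each $d_u$, so the construction continues.

By \eqref{eq:kappa}, the mean of $z_v$ is $g_v+(d_v-\alpha_v)/2=(\kappa_v+1)/2$. Its variance is $(d_v^2+\alpha_v^2-2)/12$. Thus $(z_v-\kappa_v/2)^2$ has mean $(d_v^2+\alpha_v^2+1)/12$. By \eqref{eq:chi} and Proposition~\ref{p:c1}, the mean of $-\chi(l)$ is $c(\Sigma)-\sum_v\tau_va_v$. The mean of $\ceil{l_v/\alpha_v}-\ceil{l_{v^+}/d_v}$ is
$$
\tau_v\Big(g_v+\frac{d_v-\alpha_v}2\Big)+\frac{\alpha_v-1}{2\alpha_v}-\frac{d_v-1}{2d_v}=\tau_vg_v .
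$$
Taking the mean in Lemma~\ref{l:cycle} proves the first assertion.

For the second, replace $\mu_r$ by the distribution of $t+\sum_uU(d_u)$, where $t\in\Z$. This is still uniform modulo each $d_u$, so the contributions of the other vertices do not change. Its variance is at most $k\alpha_r/12$. If $r\notin\cP$, we choose $t$ so that the mean is within $1/2$ of $\kappa_r/2$. The root then contributes at least
$$
\tau_r\kappa_r^2/8-k/24-\tau_r/8 .
$$
If $r\in\cP$, we choose $t$ so that the mean is $\kappa_r/2+x$ with $0\le x\le1$. As $\ceil{l_r/\alpha_r}\ge\tau_rz_r$ and $\kappa_r=2g_r-\alpha_r$, the root contributes at least
$$
\tau_r\Big(\frac{\kappa_r^2}8+\frac{\kappa_r}2+x-\frac{x^2}2\Big)-\frac k{24}
\ge\tau_r\Big(\frac{\kappa_r^2}8+g_r\Big)-\frac12-\frac k{24}.
$$
The former contribution was $\tau_r(\kappa_r^2/8-(\alpha_r^2+2)/24)$, plus $\tau_rg_r$ if $r\in\cP$. In both cases we gain at least $\eta$.
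\end{proof}

\subsection{The Gorenstein case}

We recall a standard description of the filtration by the order along a curve (cf.\ \cite[\S6]{TW}). Suppose that chains of rational curves are attached by their first members to smooth points $P_i$ of a curve $F$ on a smooth surface. Let $Y$ be obtained by contracting these chains to cyclic quotient singularities. Let $\theta_i$ be the determinant of the $i$-th chain without its first member, divided by the determinant of the whole chain; for an empty chain put $\theta_i=0$. If $\mathcal N$ is the conormal sheaf of $F$ before the contraction, then
\begin{equation}\label{eq:F}
\cF_j:=\cO_Y(-jF)/\cO_Y(-(j+1)F)\cong\mathcal N^{\otimes j}\Big(-\sum_i\ceil{j\theta_i}P_i\Big).
\end{equation}

Write $K=-\sum\nu_vE_v$. Then \eqref{eq:kappa} reads
\begin{equation}\label{eq:nu}
\nu_r=2g_r-\alpha_r,\qquad d_v(\nu_v-1)=\alpha_v(\nu_{v^+}-1)+2g_v-1\quad(v\ne r).
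\end{equation}
The following is an analogue, for branches, of N\'emethi's theorem \cite{N1} that a Gorenstein elliptic singularity with rational homology sphere link has the largest possible genus.

\begin{prop}\label{p:gor}
Assume that $X$ is Gorenstein. If $v\ne r$, $g_v=1$ and $\nu_{v^+}>0$, then $v$ is principal.
\end{prop}

\begin{proof}
Since the resolution is minimal, a chain ending at a leaf has determinant at least $2$. Hence \eqref{eq:gb} and \eqref{eq:ga} show that $\Gamma_v$ has exactly one vertex $w$ with more than one child. Below $w$ there are two chains, of determinants $2$ and $3$. A third chain $F_1,\dots,F_t$, possibly empty, leads from $F_0=F:=E_w$ to $F_{t+1}=C:=E_{v^+}$. We contract these three chains in $\tX_v$ and use \eqref{eq:F}. On $\Gamma_w$ the cycle $Z_v$ agrees with $Z_w$. Its coefficient is $6$ on $F$, and $6\theta_i$ on the first member of the $i$-th chain for $i=1,2$.

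The divisor $Z_v+d_vC$ is numerically trivial on $E(v)$. As $Y$ has rational singularities, it comes from a Cartier divisor on $Y$, of degree zero on $F\cong\mathbb P^1$. Cover $F$ by two discs that meet in an annulus free of the $P_i$, the first containing $P_1,P_2$ and the second containing $P_3$. On Stein neighborhoods of these discs choose equations $y_1,y_2$ of the divisor. We may assume that $y_1/y_2=1+A$, where $A$ vanishes to order at least $j\ge1$ along $F$. We claim that the class of $A$ in $H^1(F,\cF_j)$ is zero. Granting this, we can increase $j$ by modifying $y_1$ and $y_2$ by units. The theorem on formal functions then shows that the divisor is principal.

Suppose that the class is not zero. By negative definiteness,
$$
-2\ge\deg\cF_j>-\sum_{i=1}^3(\ceil{j\theta_i}-j\theta_i).
$$
The three summands are at most $1/2$, at most $2/3$, and less than $1$. Therefore $\deg\cF_j=-2$ and
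\begin{equation}\label{eq:cong}
j\theta_1\equiv1/2,\qquad j\theta_2\equiv1/3\pmod\Z .
\end{equation}
For the two children $u$ of $w$, \eqref{eq:nu} gives $(\nu_w-1)\alpha_u/d_u=\nu_u-1+1/d_u$. So $\nu_w-1$ also satisfies \eqref{eq:cong}, and $m=(\nu_w-1-j)/6$ is an integer.

Let $\omega$ be a $2$-form on $\tX$ with divisor $K$. The forms $y_1^m\omega$ and $y_2^m\omega$ have poles of order $j+1$ along $F$, with the same leading term. This term is a meromorphic section of the sheaf $\omega_F\otimes\cF_j^{-1}$, which has degree zero. For $i=1,2$, the pole of $y_1^m\omega$ along the first member $E_u$ of the $i$-th chain has order $\nu_u-6m\theta_i=\ceil{j\theta_i}$. Hence the section has no zero or pole outside $P_3$, and so it is a generator.

Let $x_i+1$ be the pole order of $y_2^m\omega$ along $F_i$. We have just shown that $x_0=j$ and $x_1=\ceil{j\theta_3}-1$. Adjunction gives $x_{i-1}+F_i^2x_i+x_{i+1}=0$ for $1\le i\le t$. Thus $x_1=j\theta_3+x_{t+1}/d$, where $d$ is the determinant of the third chain. It follows that $x_{t+1}<0$, that is, $y_2^m\omega$ has no pole along $C$. Since $\omega$ has a pole there, $m\ne0$.

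Let $T$ be the torus swept out by small normal circles of $F$ along the core of the annulus. It cuts the boundary of a tubular neighborhood of $E(v)$ into two $3$-manifolds. The form $y_1^m\omega$ is holomorphic near one of them, and $y_2^m\omega$ is holomorphic near the other. By Stokes' theorem,
$$
0=\int_T(y_1^m-y_2^m)\,\omega=m\int_TAy_2^m\omega ;
$$
here the terms divisible by $A^2$ drop out because they have no pole along $F$. Up to a nonzero factor, the last integral is the Serre pairing of the class of $A$ with a generator of $H^0(\omega_F\otimes\cF_j^{-1})$. This is a contradiction.
\end{proof}

\section{The inequalities}\label{s:ineq}

For the proofs of Theorem~\ref{t:main} (1) and (2), we choose a balanced root by Lemma~\ref{l:root}. We omit the subscript $r$ from $\alpha_r$, $\beta_r$, $\gamma_r$, $g_r$, $a_r$, $e_r$ and $N_r$.

First we collect some estimates for the case $\alpha>1$. Let $d_1<\dots<d_k$ be those $d_u$ that exceed $1$, so that $k\ge3$. Put
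$$
\xi=k-2-\sum_i\frac1{d_i},\qquad \psi=k-2-\sum_i\frac1{d_i^2},\qquad
\Phi=\alpha(6\xi^2-\psi)-4\sum_id_i .
$$
Then $\psi>0$. Also $\xi\ge0$, except for the triple $(2,3,5)$, where $\xi=-1/30=-1/\alpha$.

\begin{lem}[see the Appendix]\label{l:Phi}
We have $\Phi\ge-148$.
\end{lem}

By \eqref{eq:gb} and the bound for Dedekind sums,
\begin{equation}\label{eq:subst}
2\gamma=\alpha(\xi+1)+1,\quad 24\beta=\alpha^2(\psi+1)+1,\quad
R_r\ge\frac{\alpha-3-\sum_i(d_i-2)}{12}.
\end{equation}
Write $g=\gamma+h$ and $a=\beta+b$ as in \eqref{eq:ga}. Then $b\ge2h$, since $a_u\ge g_u$ and $\alpha/d_u\ge2$. Let $j$ be the number of children with $g_u>0$. As $d_ud_{u'}\le\alpha$ for all children $u,u'$, equal or not, Lemma~\ref{l:ga} gives
\begin{equation}\label{eq:Q}
\frac{h^2-b}\alpha\ge\sum_ue_u+j(j-1)\ge\sum_uN_u-1 .
\end{equation}
Finally, $2\sum_{v\ne r}R_v\ge-\sum_uN_u$ by Proposition~\ref{p:c2}.

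\begin{proof}[Proof of Theorem~\ref{t:main} (1)]
Take $X$ as in Lemma~\ref{l:exist}, and $\cP=\cV$. By Theorem~\ref{t:mean} and Proposition~\ref{p:c2},
$$
3p_g(X)-c(\Sigma)\ge\sum_v\tau_v(e_v+2g_v)-g+2\sum_vR_v ,
$$
and we may add $3\eta$ on the right. All terms of the first sum are nonnegative, and we keep only that of the root. If $\alpha=1$, the right-hand side is at least $e+g-N\ge0$.

Let $\alpha>1$. We have $e=\gamma^2-\beta+2\gamma h+(h^2-b)$. By \eqref{eq:Q},
$$
3p_g(X)-c(\Sigma)\ge\frac{\gamma^2+2\gamma-\beta}\alpha-\gamma
+h\Big(\frac{2\gamma+2}\alpha-1\Big)+2R_r+3\eta-1 .
$$
The coefficient of $h$ is $\xi+3/\alpha>0$. Substituting \eqref{eq:subst} and using Lemma~\ref{l:Phi}, we obtain
$$
3p_g(X)-c(\Sigma)\ge\frac\Phi{24}+\frac{3\xi}2+\frac{5k}{24}-2>-8 .
$$
The left-hand side is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} (2)]
Let $v\ne r$ satisfy $g_v=1$. Every ancestor $w$ of $v$ has $g_w\ge1$. We have $\nu_r>0$, because $\nu_r=2g-1$ if $\alpha=1$, and $\nu_r=\alpha\xi+1+2h$ with $h>0$ if $\alpha>1$. Descending from the root with \eqref{eq:nu}, we find $\nu_{v^+}>0$. So $v$ is principal by Proposition~\ref{p:gor}.

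Let $\cP$ be the set of these vertices. By Theorem~\ref{t:mean} and Proposition~\ref{p:c2},
$$
5p_g(X)-c(\Sigma)\ge\sum_v\tau_v(e_v+g_v^2-2g_v)+5\sum_{v\in\cP}\tau_v-2g+4\sum_vR_v ,
$$
and we may add $5\eta$ on the right. Every vertex $v\ne r$ makes a nonnegative total contribution to the first two sums, and we discard these contributions. If $\alpha=1$, we use $2N\le e+g+1$ and find that the right-hand side is at least $g^2-5g-1\ge-7$.

Let $\alpha>1$. We have $e+g^2=2\gamma^2-\beta+4\gamma h+2(h^2-b)+b$. By \eqref{eq:Q} and $b\ge2h$,
$$
5p_g(X)-c(\Sigma)\ge\frac{2\gamma^2-2\gamma-\beta}\alpha-2\gamma
+h\Big(\frac{4\gamma}\alpha-2\Big)+4R_r+5\eta-2 .
$$
The coefficient of $h$ is $2\xi+2/\alpha\ge0$. Substituting \eqref{eq:subst} and using Lemma~\ref{l:Phi}, we obtain
\[
5p_g(X)-c(\Sigma)\ge\frac{2\Phi+\alpha\psi+11k}{24}-\frac{13}2-\frac{13}{24\alpha}>-18 .
\qedhere
\]
\end{proof}

We turn to the optimality of the factors. Let $2\le p<q$ be coprime. Define $p'$ and $q'$ by
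$$
p'q+q'p=pq-1,\qquad 0<p'<p,\quad 0<q'<q .
$$
Let $\Gamma(p,q)$ consist of a $(-7)$-curve $E_v$ with three branches. The first is a $(-1)$-curve $E_w$ carrying a $(-2)$-curve and a $(-3)$-curve. The other two are the chains given by the continued fractions of $p/p'$ and $q/q'$, read from $E_v$ outward. By \eqref{eq:d}, this graph is negative definite and unimodular. Let $\Sigma_{p,q}$ be its link.

\begin{thm}\label{t:family}
Put $\gamma=(p-1)(q-1)/2$. Then
$$
c(\Sigma_{p,q})=\gamma+pq\qquad\text{and}\qquad\pmax(\Sigma_{p,q})=\gamma+q .
$$
A Gorenstein singularity with this link has $p_g\le\gamma+1+\gcd(p-1,q-1)$.
\end{thm}

\begin{proof}
Take $v$ as the root. The semigroup $S_v$ is generated by $p$ and $q$, so $\gamma_v=\gamma$. We have
$$
\tau_v=\frac1{pq},\quad g_v=\gamma+pq,\quad a_v=\beta_v+p^2q^2,\quad
R_v=\frac\gamma2-\frac1{pq}\Big(\beta_v+\binom\gamma2\Big).
$$
Furthermore $\tau_w=1/6$, $g_w=a_w=1$ and $R_w=1/3$. The other vertices contribute nothing to Proposition~\ref{p:c2}, which gives $c(\Sigma_{p,q})=\gamma+pq$.

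Let $X$ be any singularity with this link. Blowing down the first branch turns $E_v$ into a rational curve $F$ with one ordinary cusp and $F^2=-1$. The two chains meet $F$ at distinct smooth points $P$ and $Q$, and we contract them to obtain $Y$. Since $Y$ has rational singularities,
$$
p_g(X)=h^1(\cO_Y)\le\sum_{n\ge0}h^1(F,\cF_n).
$$
Write $n=mpq+iq+jp$ with $0\le i<p$ and $0\le j<q$. Then $\ceil{np'/p}=(np'+i)/p$ and $\ceil{nq'/q}=(nq'+j)/q$. By \eqref{eq:F}, the invertible sheaf $\cF_n$ has degree $m\ge-1$. Since $\omega_F\cong\cO_F$, we have $h^1(\cF_n)=1$ if $m=-1$ or $\cF_n$ is trivial, and $h^1(\cF_n)=0$ otherwise. The case $m=-1$ occurs exactly $\gamma$ times.

Identify the smooth locus of $F$ with $\pic^0(F)\cong\C$. Write $\mathcal N=\cO_F(R)$ with $R$ a smooth point, and put $\rho=pqR-p'qP-q'pQ\in\C$. For $m=0$, the class of $\cF_n$ is
$$
\frac ip(\rho-P)+\frac jq(\rho-Q).
$$
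Since $P\ne Q$, this is a nonzero linear form in $(i,j)$. Its real zeros lie on a line through the origin, so at most $q$ of the sheaves $\cF_n$ are trivial. Hence $p_g(X)\le\gamma+q$.

Suppose that $X$ is Gorenstein. By \eqref{eq:nu}, we have $n_0:=\nu_v-1=(p-1)q+(q-1)p$, and the coefficients of $-K$ on the first members of the two chains are $\ceil{n_0p'/p}$ and $\ceil{n_0q'/q}$. Adjunction gives $\cF_{n_0}\cong\omega_F\cong\cO_F$. So the line passes through $(p-1,q-1)$, and exactly $1+\gcd(p-1,q-1)$ of the sheaves are trivial.

It remains to realize the value $\gamma+q$. Move the root to the end of the chain of determinant $q$, and take $X$ as in Lemma~\ref{l:exist}. Let $I$ consist of $v$ and the vertices of this chain. By \eqref{eq:ga}, we have $(g_x,a_x)=(p,p^2)$ for $x\in I$, and $g_x=a_x$ for $x\notin I$. The coefficient of $E_v$ in $Z_x$ is $p$ for $x\in I$ and $0$ otherwise. Thus $p^2\sum_{x\in I}\tau_x=-(E_v^*)^2=pq$. Theorem~\ref{t:mean} now gives
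\[
p_g(X)\ge\gamma+pq-\frac qp(p^2-p)=\gamma+q .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} (3)]
By Theorem~\ref{t:family},
$$
c(\Sigma_{p,p+1})=\frac{3p^2+p}2,\qquad \pmax(\Sigma_{p,p+1})=\frac{p^2+p+2}2 ,
$$
and $\pmax/c$ tends to $1/3$. Every graph whose canonical cycle is integral is the graph of a Gorenstein singularity \cite{PP}. For odd $q$, such a singularity with link $\Sigma_{2,q}$ has $p_g\le(q+3)/2$, while $c(\Sigma_{2,q})=(5q-1)/2$. Together with (2), this gives $-17\le5p_g-c(\Sigma_{2,q})\le8$.
\end{proof}

\begin{ex}
The graph $\Gamma(2,3)$ has six vertices. It is the graph used in \cite[\S1]{NW2} to illustrate the failure of the semigroup condition. Here $c(\Sigma)=7$ and $\pmax(\Sigma)=4$, and every Gorenstein structure has $p_g\le3$.

The failure of the semigroup condition does not by itself force a loss. Let $\Sigma$ be the $(-1)$-surgery on the connected sum of $n\ge3$ algebraic trefoils. Its graph is a $(-6n-1)$-curve carrying $n$ copies of the first branch of $\Gamma(p,q)$, and it violates the semigroup condition. With the central vertex as the root, we have $a_v=g_v$ for all $v$. Lemma~\ref{l:exist} and Theorem~\ref{t:mean} therefore give $\pmax(\Sigma)\ge c(\Sigma)$.
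\end{ex}

\section{Appendix: an estimate at the root}

\subsection*{Proof of Lemma~\ref{l:Phi}}

Suppose first that $k\ge4$. As the $d_i$ are pairwise coprime, $d_i$ is at least the $i$-th prime. Hence $\xi\ge k-2-31/30-(k-3)/7\ge2(k-2)/5$. Since $\psi\le k-2$, we get $6\xi^2-\psi\ge1$. Moreover $\alpha/d_i\ge30\cdot2^{k-4}\ge4k$, so $4\sum_id_i\le\alpha$. Thus $\Phi\ge0$.

Let $k=3$, and write $(d_1,d_2,d_3)=(d,x,y)$. Since the root is balanced, $x<y\le dx$. Put $A=5d-12+7/d$ and $B=12d-8$. Expanding the definition gives
$$
\Phi=Axy-B(x+y)+8d+7d\Big(\frac xy+\frac yx\Big)\ge\Psi:=Axy-B(x+y)+22d .
$$
If $d\ge6$, then $Ax\ge A(d+1)\ge2B$, so $\Psi\ge0$. If $d=4$ or $5$, then $Ax\ge B$, and
$$
\Psi=A(x-B/A)(y-B/A)+22d-B^2/A\ge22d-B^2/A>-78 .
$$
For $d=2$ and $3$ we use that $\Psi$ is an affine function of $y$. It is therefore at least the smaller of its values at $y=x$ and $y=dx$. For $d=3$ these values are
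$$
\tfrac{16}3x^2-56x+66\ge-81\qquad\text{and}\qquad16x^2-112x+66\ge-130 .
$$
For $d=2$ they are
$$
\tfrac32x^2-32x+44>-127\qquad\text{and}\qquad3x^2-48x+44\ge-148 .
$$
This proves the lemma. \qed

\end{document}
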